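\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\G}{\mathcal G}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dif}{\operatorname{Diff}}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{Df}{Definition}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}

\title{Robust entropy expansiveness forces domination:\\ a short proof.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pacifico and Vieitez showed that a homoclinic class which stays entropy-expansive under $C^1$ perturbations has a dominated splitting $E\oplus F_1\oplus\cdots\oplus F_c\oplus G$ whose central bundles are non-hyperbolic lines, and that $E$ contracts and $G$ expands when the class is isolated. We give a short proof. Two transverse homoclinic orbits that stay close for all time already produce entropy at a small scale, and one local perturbation turns any homoclinic tangency into such pairs at every scale.
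\end{abstract}

\section{Introduction}

This note concerns a theorem of Pacifico and Vieitez \cite{PV}: if no $C^1$-small perturbation creates entropy at arbitrarily small scales inside a homoclinic class, then the class has a dominated splitting.

Throughout, $M$ is a closed Riemannian manifold of dimension $d\ge2$, and $\dif^1(M)$ carries the $C^1$ topology. For $f\in\dif^1(M)$ and $Y\subset M$, let $s_n(\rho,Y)$ be the largest cardinality of a subset of $Y$ any two of whose points are more than $\rho$ apart at some time in $\{0,\dots,n-1\}$. Put
$$h(f,Y)=\lim_{\rho\to0}\limsup_{n\to\infty}\frac1n\log s_n(\rho,Y),$$
$$\Gamma_\epsilon(x)=\{y\in M:\ \dist(f^nx,f^ny)\le\epsilon\text{ for all }n\in\Z\}.$$

\begin{Df}[Bowen \cite{Bo}]
A compact invariant set $K$ is \emph{$h$-expansive} if there is $\epsilon>0$ with $h(f,\Gamma_\epsilon(x))=0$ for all $x\in K$.
\end{Df}

\begin{Df}
A $Df$-invariant splitting $E\oplus F$ over an invariant set $\Lambda$ is \emph{dominated}, of index $k$ and with constants $C>0$ and $\lambda\in(0,1)$, if $\dim E=k$, $0<k<d$, and
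$$\|Df^n|E(x)\|\,\|Df^{-n}|F(f^nx)\|\le C\lambda^n\qquad(x\in\Lambda,\ n\ge0).$$
A splitting into several bundles is dominated if cutting it at any place gives a dominated splitting. A bundle is \emph{not hyperbolic} if it is neither uniformly contracted nor uniformly expanded.
\end{Df}

For a hyperbolic periodic point $q$ of $g$, we write $O(q)$ for its orbit and $W^s(q)$, $W^u(q)$ for the invariant manifolds of that orbit. Its \emph{index} is $\dim W^s(q)$ (in \cite{PV} it is $\dim W^u(q)$), and $q_{g'}$ is its continuation for $g'$ near $g$. When $q$ is a saddle, $H_t(q,g)$ is the set of transverse intersections of $W^s(q)$ and $W^u(q)$. Its closure is the homoclinic class $H(q,g)$, or $H(q)$. We write $R(g)$ for the chain recurrent set.

\begin{Df}
Let $p$ be a saddle of $f$. The class $H(p)$ is \emph{robustly $h$-expansive} if $H(p_g)$ is $h$-expansive for all $g$ near $f$. It is \emph{isolated} if there is an open set $U$ such that $H(p_g)=R(g)\cap U$ for all $g$ near $f$.
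\end{Df}

We prove the following three theorems, lettered as in \cite{PV}.

\begin{maintheorem}\label{A}
A robustly $h$-expansive class $H(p)$ has a dominated splitting whose index is that of $p$.
\end{maintheorem}

\begin{maintheorem}\label{B}
A robustly $h$-expansive class $H(p)$ has a dominated splitting
\begin{equation}\label{split}
T_{H(p)}M=E\oplus F_1\oplus\cdots\oplus F_c\oplus G,\qquad c\ge0,
\end{equation}
in which every $F_l$ is one-dimensional and not hyperbolic. For $f$ in a residual set $\G\subset\dif^1(M)$ one can take $\dim E=i$ and $c=j-i$, where $i$ and $j$ are the least and greatest indices of periodic points in $H(p)$.
\end{maintheorem}

The finest dominated splitting can subdivide only $E$ and $G$. It may well do so, as the product of two hyperbolic automorphisms of $\mathbb T^2$ with different rates shows. So the substance of Theorem \ref{B} is the count of the lines, which \cite[Section 3]{PV} also obtains under generic assumptions. The next theorem needs no such assumption.

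\begin{maintheorem}\label{C}
Let $H(p)$ be robustly $h$-expansive and isolated. For every $g$ near $f$, the class $H(p_g)$ has a splitting as in \eqref{split} with $E$ uniformly contracted and $G$ uniformly expanded. If, for all $g$ near $f$, the hyperbolic periodic points in $H(p_g)$ have the index of $p$, then $H(p_g)$ is hyperbolic for all $g$ near $f$.
\end{maintheorem}

The abstract of \cite{PV} announces the hyperbolicity of $E$ and $G$ without mentioning isolation. The body of that paper states and proves it for isolated classes. We do the same, and we do not prove it for other classes. By \cite{LVY}, dropping isolation would extend to all diffeomorphisms away from tangencies the description of homoclinic classes that \cite{CSY} obtains for generic ones. Theorem D of \cite{PV}, an application of a theorem of Crovisier, is not discussed here.

The proof in \cite{PV} normalizes the eigenvalues of a saddle, linearizes, aligns a tangency with the weakest eigendirections, and builds a sequence of horseshoes from rectangles, following \cite{DN}. The finer statements then rest on \cite{Go}, \cite{ABCDW} and \cite{BDPR}. The closest later work is \cite{AACS}, where the generic splitting is deduced from the mere existence of a symbolic extension, again through \cite{Go}, \cite{ABCDW} and \cite{DN}.

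None of these results is used below. Theorem \ref{A} needs only textbook hyperbolic theory. Theorem \ref{B} also uses the connecting lemmas of \cite{Ha,BC}, and Theorem \ref{C} the ergodic closing lemma.

\subsection{Outline of the proofs}

As in \cite{PV}, we go from lack of domination to a tangency, and from a tangency to entropy at small scales. The first step is an explicit form of an argument of Ma\~n\'e \cite{Ma}, related to \cite{We,Go} and also used in \cite{PV}.

The main saving is in the second step. We bend the unstable manifold at the tangency into the graph of $t^3\sin(1/t)$, a variant of Newhouse's oscillation \cite{Ne}. This gives pairs of transverse homoclinic orbits that are as close as we wish for all time. Shadowing their concatenations yields entropy inside the class. Such concatenations are a known source of small horseshoes for homeomorphisms with shadowing, see \cite{ACCV}. We apply the idea to one pair at a time, so no estimate has to be uniform over the pairs, and the eigenvalues of the saddle play no role.

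For Theorem \ref{B} we apply this to every saddle in the class and show that their indices form an interval. The latter fact is a special case of a theorem of \cite{ABCDW}. We prove it by closing up a heterodimensional cycle, as in \cite{BDPR,ABCDW}; the domination already obtained keeps the argument short. Theorem \ref{C} follows by Ma\~n\'e's method, because the domination constants are uniform.

\section{From entropy expansiveness to domination}

We use three standard properties of domination \cite[Appendix B]{BDV}.
\begin{itemize}
\item[(D1)] A dominated splitting is continuous and is determined by its index. Splittings of different indices are nested, and so combine into one dominated splitting.
\item[(D2)] Let $g_n\to g$, and let $g_n$-invariant sets $\Lambda_n$, closed or not, have dominated splittings with the same index and constants. Then so does, for $g$, the set of accumulation points of sequences $x_n\in\Lambda_n$.
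\item[(D3)] A dominated splitting over a compact set extends to the maximal invariant set of each nearby map in a small neighborhood, continuously in the point and in the map.
\end{itemize}

Our perturbation tool is Franks' lemma \cite{Fr}, stated for germs.

\begin{Lem}\label{franks}
Given a neighborhood $\U$ of $f$, there are a neighborhood $\U_0$ of $f$ and $\delta\in(0,1)$ with the following property. Let $g\in\U_0$ and let $S\subset M$ be finite. For $x\in S$ let $\phi_x$ be a $C^1$ germ fixing $x$, with $\|D_x\phi_x-I\|\le\delta$. Then there is a diffeomorphism $\psi$, supported in any prescribed neighborhood of $S$ and equal to $\phi_x$ near each $x\in S$, such that $\psi\circ g\in\U$.
\end{Lem}

\begin{proof}
In the exponential chart at $x$ put $\psi(v)=v+\beta(|v|/t)(\phi_x(v)-v)$, where $\beta$ is a fixed bump function equal to $1$ near $0$ and to $0$ on $[1,\infty)$. For small $t$ the supports are disjoint, and the $C^1$ distance from $\psi$ to the identity is at most a fixed multiple of $\delta$. The claim follows from the continuity of composition.
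\end{proof}

\subsection{Domination in the absence of tangencies}

A \emph{tangency} of a saddle $q$ is a non-transverse intersection of $W^s(q)$ and $W^u(q)$.

\begin{Lem}\label{dom}
Take $\U,\U_0,\delta$ as in Lemma \ref{franks}, and put $\theta=1+\delta^2/2$. Let $q$ be a saddle of $g\in\U_0$. Suppose that $q$ has no tangency for any $g'\in\U$ that agrees with $g$ near $O(q)$. Then the splitting $E^s\oplus E^u=TW^s(q)\oplus TW^u(q)$ over $H_t(q,g)\setminus O(q)$ is dominated, with $C=3\delta^{-3}$ and $\lambda=\theta^{-1}$.
\end{Lem}

\begin{proof}
Fix $x\in H_t(q,g)\setminus O(q)$. Call a finite sequence of vectors $w_k\in T_{g^kx}M$, $a\le k\le b$, a \emph{chain} if $0\ne w_a\in E^u$ and
$$|w_k-Dg\,w_{k-1}|\le\delta\,|Dg\,w_{k-1}|\qquad(a<k\le b).$$

\emph{No chain ends in $E^s$.} Indeed, for $a<k\le b$ there is a linear map $A_k$ with $\|A_k-I\|\le\delta$ and $A_kDg\,w_{k-1}=w_k$. Realize these maps at the points $g^kx$ by Lemma \ref{franks}, with support away from the closure of the rest of the orbit of $x$. For $g'=\psi\circ g$, the orbit of $x$, the unstable space at $g^ax$ and the stable space at $g^bx$ are unchanged, while $D(g')^{b-a}w_a=w_b\neq0$. So $w_b\in E^s$ would be a tangency.

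Let $u\in E^u\setminus\{0\}$ and $v\in E^s$ be based at the same point of the orbit. The pair $(Dg^{-1}u,-v)$ is not a chain, so $|u+v|>\delta|u|$. Hence
\begin{equation}\label{angle}
|v|\le|u+v|+|u|\le\frac2\delta\,|u+v|.
\end{equation}

Now take unit vectors $u\in E^u(x)$ and $v\in E^s(x)$, and write $u_k=Dg^ku$, $v_k=Dg^kv$. For $n\ge1$ set
$$w_{-1}=u_{-1},\qquad w_k=u_k+\delta\theta^kv_k\quad(0\le k<n).$$
This is a chain. The error at $k=0$ has norm $\delta$. For $k\ge1$ the error is $\theta-1=\delta^2/2$ times the $E^s$-component of $Dg\,w_{k-1}$, so \eqref{angle} gives the required bound.

Appending the vector $\delta\theta^{n-1}v_n=Dg\,w_{n-1}-u_n\in E^s$ cannot give a chain. Therefore, by \eqref{angle} again,
$$|u_n|>\delta\,|Dg\,w_{n-1}|\ge\tfrac12\,\delta^3\theta^{n-1}|v_n|.$$
Thus $|v_n|/|u_n|\le3\delta^{-3}\theta^{-n}$, as claimed.
\end{proof}

\subsection{Creating twin homoclinic orbits}

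\begin{Df}
Two distinct points $x,y\in H_t(q,g)$ are \emph{$\epsilon$-twins} of $q$ if $\sup_{n\in\Z}\dist(g^nx,g^ny)<\epsilon$ and $\dist(g^nx,g^ny)\to0$ as $n\to\pm\infty$.
\end{Df}

\begin{Lem}\label{create}
If a saddle $q$ of $g$ has a tangency, then arbitrarily near $g$ there is $g'$, equal to $g$ near $O(q)$, for which $q$ has $\epsilon$-twins for every $\epsilon>0$.
\end{Lem}

\begin{proof}
Let $x$ be the point of tangency and $s$ the index of $q$. Choose small discs $D^s\subset W^s(q)$ and $D^u\subset W^u(q)$ around $x$. Choose a ball $V$ around $x$ whose closure misses $O(q)$ and all the sets $g^n(D^s)$ and $g^{-n}(D^u)$, $n\ge1$. If $\psi$ is supported in $V$ and $g'=\psi\circ g$, then for $n\ge1$
$$(g')^n=g^n\ \text{ on }D^s,\qquad (g')^{-n}=g^{-n}\circ\psi^{-1}\ \text{ on }\psi(D^u).$$
So $D^s$ and $\psi(D^u)$ are stable and unstable discs of $q$ for $g'$, and their forward and backward iterates, respectively, shrink to points. If these discs meet transversally at distinct points $x_k\to x$, then $x_k$ and $x_{k+1}$ are $\epsilon$-twins for all large $k$. By Lemma \ref{franks}, it remains to find a germ $\phi$ fixing $x$, with derivative arbitrarily near $I$, such that $\phi(D^u)$ meets $D^s$ in this way.

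After moving $D^u$ by a linear map near $I$, we may assume that $T_xD^s\cap T_xD^u$ is a line. Take $C^1$ coordinates
$$(t,\xi,\eta,\zeta)\in\R\times\R^{s-1}\times\R^{d-s-1}\times\R$$
centered at $x$ in which $D^s=\{\eta=0,\ \zeta=0\}$ and $T_xD^u=\{\xi=0,\ \zeta=0\}$. Near $x$, the disc $D^u$ is a graph $(\xi,\zeta)=(\gamma_1,\gamma_2)(t,\eta)$, where $\gamma_1,\gamma_2$ and their derivatives vanish at $0$. The germ
$$\phi(t,\xi,\eta,\zeta)=\bigl(t,\ \xi-\gamma_1(t,\eta),\ \eta,\ \zeta-\gamma_2(t,\eta)+t^3\sin(1/t)\bigr)$$
is $C^1$, and $D_0\phi=I$. It sends $D^u$ to $\{\xi=0,\ \zeta=t^3\sin(1/t)\}$. This meets $D^s$ at the points $(1/(k\pi),0,0,0)$, transversally because these zeros of $t^3\sin(1/t)$ are simple.
\end{proof}

\subsection{Twins carry entropy}

If $x,y\in H_t(q,g)$, then $\Lambda=O(q)\cup O(x)\cup O(y)$ is a compact hyperbolic set. Recall from \cite{KH} that the maximal invariant set in a small neighborhood of $\Lambda$ is hyperbolic, and that pseudo-orbits in $\Lambda$ with small jumps are closely shadowed by true orbits. Also, $\Lambda$ persists under perturbation through a conjugacy near the identity. In particular, having $\epsilon$-twins is an open condition.

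\begin{Lem}\label{entropy}
If $q$ has $\epsilon$-twins, then $h(g,\Gamma_\epsilon(z))>0$ for some $z\in H(q,g)$.
\end{Lem}

\begin{proof}
Let $x,y$ be the twins and $\Lambda$ as above. Take $\rho>0$ small, with
$$3\rho<\dist(x,y),\qquad 2\rho+\sup_n\dist(g^nx,g^ny)<\epsilon.$$
Choose large $a,b$ such that $g^{-a}x$, $g^{-a}y$, $g^bx$ and $g^by$ are all very near $q$. Consider the blocks $X=(g^kx)_{-a\le k<b}$ and $Y=(g^ky)_{-a\le k<b}$, of length $T=a+b$.

Given $\omega\in\{X,Y\}^{\Z}$ and $N\ge1$, concatenate $\omega_{-N},\dots,\omega_N$, with $\omega_0$ starting at time $0$, and continue at both ends along $O(q)$. This pseudo-orbit is $\rho$-shadowed by the orbit of a point $z_{\omega,N}$. That point lies in $W^s(q)\cap W^u(q)$. The intersection is transverse, since the orbit lies in a hyperbolic set. So any accumulation point $z_\omega$ of $(z_{\omega,N})_N$ belongs to $H(q,g)$, and it $\rho$-shadows the full concatenation $\omega$.

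By the choice of $\rho$, all the $z_\omega$ lie in $\Gamma_\epsilon(z)$, where $z$ is any one of them. If $\omega_l\ne\omega'_l$, the orbits of $z_\omega$ and $z_{\omega'}$ are more than $\rho$ apart at time $lT+a$. Hence $s_{nT}(\rho,\Gamma_\epsilon(z))\ge2^n$, and $h(g,\Gamma_\epsilon(z))\ge(\log2)/T$.
\end{proof}

\subsection{Proof of Theorem \ref{A}}

\begin{Prop}\label{main}
Given an open neighborhood $\U$ of $f$, there are a neighborhood $\U_0$ of $f$ and constants $C,\lambda$ with the following property. Let $q$ be a saddle of $g\in\U_0$ with $H(q,g)\ne O(q)$. Suppose that for each $g'\in\U$ equal to $g$ near $O(q)$ there is $\epsilon>0$ such that $q$ has no $\epsilon$-twins for $g'$. Then $H(q,g)$ has a dominated splitting with the index of $q$ and constants $C,\lambda$.
\end{Prop}

\begin{proof}
By Lemma \ref{create}, $q$ has no tangency for any such $g'$. Lemma \ref{dom} gives the splitting over $H_t(q,g)\setminus O(q)$, and (D2) extends it to the closure of this set, which is $H(q,g)$.
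\end{proof}

If $H(p)=O(p)$, the hyperbolic splitting of $O(p)$ is dominated. Otherwise let $\U$ be an open neighborhood of $f$ on which $H(p_g)$ is $h$-expansive. By Lemma \ref{entropy}, Proposition \ref{main} applies with $g=f$ and $q=p$. This proves Theorem \ref{A}. \qed

\section{Proofs of Theorems \ref{B} and \ref{C}}

Write $[q]_g$ for the chain recurrence class of a periodic point $q$ of $g$. These classes are upper semicontinuous: if $g_n\to g$, limits of points of $[q_{g_n}]_{g_n}$ lie in $[q_g]_g$. We use two classical results.

\medskip\noindent\emph{Connecting lemma} \cite{Ha}. If two saddles $q,r$ with distinct orbits lie in one transitive set, for example a homoclinic class, then an arbitrarily small perturbation makes $W^u(q)$ meet $W^s(r)$.

\medskip\noindent\emph{Ergodic closing lemma} (\cite{Ma}, in the form of \cite[Proposition 6.1]{ABC}). For any ergodic measure $\mu$ of $f$, there are $g_n\to f$ with periodic orbits $O_n$ that converge to $\operatorname{supp}\mu$ in the Hausdorff metric and whose Lyapunov exponents converge to those of $\mu$.

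\medskip\noindent\emph{Generic assumptions.} By the Kupka--Smale theorem and \cite[Remarque 1.10]{BC}, a generic $f$ has the following property.
\begin{itemize}
\item[(G0)] Every periodic point $q$ is hyperbolic, and $[q]_f=H(q,f)$.
\end{itemize}
By second countability, countably many local continuations $g\mapsto q_g$ account for all hyperbolic periodic points of all diffeomorphisms. For continuations $q,r$ in this family and integers $n,k\ge1$, the following sets are open:
\begin{itemize}
\item[(G1)] the set of $g$ for which $q_g$ has $1/n$-twins;
\item[(G2)] the set of $g$ for which $r_g\notin[q_g]_g$;
\item[(G3)] the interior of the set of $g$ for which $[q_g]_g$ contains a saddle of index $k$.
\end{itemize}
Let $\G$ be the residual set of those $f$ that satisfy (G0) and lie on the boundary of none of these sets. If $f\in\G$ is outside one of these sets, then so is a neighborhood of $f$.

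\begin{Lem}\label{each}
If $f\in\G$, and $H(p)$ is $h$-expansive and contains a periodic point $q$ of index $k$, then $H(p)$ has a dominated splitting of index $k$.
\end{Lem}

\begin{proof}
By (G0), $H(q)=H(p)$, and we may assume that this is not a single orbit. By Lemma \ref{entropy}, $q$ has no $1/n$-twins for some $n$. By (G1) this remains true near $f$, so Proposition \ref{main} applies.
\end{proof}

\begin{Lem}\label{interval}
If $f\in\G$ and $H(p)$ is $h$-expansive, then the indices of the periodic points in $H(p)$ form an interval of integers.
\end{Lem}

\begin{proof}
Let $q,r\in H(p)$ have indices $a$ and $b\ge a+2$. It suffices to find an index strictly between them. Lemma \ref{each} and (D1) give a dominated splitting $E\oplus F\oplus G$ with $\dim E=a$ and $\dim F=b-a$.

Let $\V$ be an arbitrarily small open neighborhood of $f$. For $g\in\V$, the class $[p_g]_g$ contains $q_g$ and $r_g$ by (G2). By upper semicontinuity it lies in a small neighborhood of $H(p)$, to which the splitting extends by (D3). All perturbations below stay in $\V$, and we omit subscripts on continuations.

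\emph{A cycle.} Make $W^u(q)$ meet $W^s(r)$ by the connecting lemma. Their dimensions add up to more than $d$, so we can make the intersection transverse, hence persistent. Perturb into $\G$, where again $H(q)=H(r)$, and apply the connecting lemma in the other direction. We obtain $g\in\V$ and points
$$x\in W^u(q)\cap W^s(r),\qquad y\in W^u(r)\cap W^s(q).$$
The compact set $K=O(q)\cup O(r)\cup O(x)\cup O(y)$ lies in $[p]_g$. Over $K$, the bundle $E$ is uniformly contracted and $G$ is uniformly expanded, since this holds over $O(q)\cup O(r)$. The average of $\log|\det Dg|_F|$ is positive over $O(q)$ and negative over $O(r)$.

\emph{Closing the cycle.} Hartman--Grobman coordinates at $r$ give, for all large $m$ in an arithmetic progression, an orbit segment of length $m$ from near $x$ to near $y$. It follows the forward orbit of $x$ and then the past orbit of $y$, with errors tending to $0$ as $m\to\infty$. Likewise there are segments of length $m'$ from near $y$ to near $x$, passing by $q$.

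As $x$ and $y$ are isolated in $K$, two small pushes supported in fixed balls around them close a pair of such segments into a periodic orbit. This gives $g_n\to g$ with periodic orbits $O_n\to K$. Choose the limit of $m/m'$ so that the average of $\log|\det Dg_n|_F|$ over $O_n$ tends to $0$. Using Lemma \ref{franks}, multiply the derivative along $O_n$ by a scalar tending to $1$, so that the return map $A$ on $F$ has $|\det A|=1$.

\emph{Adjusting the index.} Suppose $A$ has an invariant subspace $W\ne0,F$. An arbitrarily small change gives $|\det A|_W|\ne1$, keeping $W$ invariant and $|\det A|=1$. Then $A$ has eigenvalues on both sides of the unit circle.

If there is no such $W$, then $\dim F=2$ and $A$ is conjugate to a rotation. By Lemma \ref{franks}, make its angle a rational multiple of $2\pi$ and make $g_n$ linear in exponential charts near $O_n$. Replace $O_n$ by the orbit of a nearby point of the plane $F$. This orbit is periodic and its return map on $F$ is the identity, so the first case applies.

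After one more small perturbation, $O_n$ is a saddle orbit of index strictly between $a$ and $b$. We still have $g_n\to g$ and $O_n\to K$.

\emph{The new orbit is in the class.} For large $n$, the points of $O_n$ have strong stable discs tangent to $E$ and strong unstable discs tangent to $G$, of uniform size and inside thin cones around these bundles \cite{HPS}. Now $E$ is the stable space at $q$, and $G$ is the unstable space at $r$. So a strong stable disc near $q$ crosses $W^u_{\rm loc}(q)$ transversally, and a strong unstable disc near $r$ crosses $W^s_{\rm loc}(r)$ transversally.

Thus $W^u(q)$ meets $W^s(O_n)$ and $W^u(O_n)$ meets $W^s(r)$, both persistently. Since $q$ and $r$ are in the chain class of $p$ throughout $\V$, so is the continuation of $O_n$ for all maps near $g_n$. Hence $\V$ meets the set (G3) associated with $p$ and some $k\in(a,b)$. As $\V$ is arbitrarily small and $f\in\G$, the map $f$ itself belongs to one of these finitely many sets. By (G0), $H(p)$ contains a saddle of index $k\in(a,b)$.
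\end{proof}

\noindent{\bf Proof of Theorem \ref{B}.}
For arbitrary $f$, Theorem \ref{A} gives \eqref{split} with $c=0$. Let $f\in\G$. By Lemmas \ref{each} and \ref{interval}, $H(p)$ has a dominated splitting of each index $i,i+1,\dots,j$. By (D1) they combine into \eqref{split}, with $\dim E=i$ and $j-i$ central lines. Each line is expanded over a periodic orbit of index $i$ and contracted over one of index $j$, so it is not hyperbolic. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{C}.}
The hypotheses are open, so it is enough to treat $g=f$. We may assume $H(p)\ne O(p)$. Take an open neighborhood $\U$ of $f$ on which $H(p_g)=R(g)\cap U$, and on which this class is $h$-expansive and is not a single orbit. If $g\in\U$ and $q\in U$ is a hyperbolic periodic point of $g$, then
\begin{equation}\label{inside}
H(q,g)\subset H(p_g).
\end{equation}
Indeed, every homoclinic point of $q$ is chain recurrent and has an iterate in $U$.

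Let $I$ be the set of $k$ for which there are $g_n\to f$ with hyperbolic periodic points $q_n\in U$ of index $k$. Such points persist, so we may take $g_n\in\G$. Then $H(q_n)=H(p_{g_n})$ by (G0). The set $I$ contains the index of $p$, and Lemma \ref{interval} applied to $g_n$ shows that it is an interval $[i,j]$.

By \eqref{inside} and Lemma \ref{entropy}, Proposition \ref{main} applies to $q_n$ with the fixed neighborhood $\U$. So the classes $H(p_{g_n})$ have dominated splittings of index $k$ with constants independent of $n$. Every point of $H(p)$ is a limit of points of these classes, since transverse homoclinic points persist. By (D2), $H(p)$ has a dominated splitting of every index $k\in I$. By (D1) we get
$$T_{H(p)}M=E\oplus F_1\oplus\cdots\oplus F_{j-i}\oplus G,\qquad\dim E=i,\quad\dim F_l=1.$$

Suppose that $E$ is not uniformly contracted. Then for each $n$ there is a unit vector $v_n\in E$ with $|Df^nv_n|\ge1$. On the unit sphere bundle of $E$, the empirical measures of the first $n$ iterates of $v_n$ accumulate on an invariant measure for which $\log|Df\,v|$ has nonnegative integral. Some ergodic component has the same property. It projects to an ergodic measure $\mu$ on $H(p)$ with a nonnegative exponent along $E$. By domination, the $i$-th smallest exponent of $\mu$ is nonnegative.

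Apply the ergodic closing lemma to $\mu$, and multiply the derivative along the resulting orbits by scalars tending to $1$, using Lemma \ref{franks}. We get $g_n\to f$ with hyperbolic periodic orbits in $U$ of index less than $i$. This contradicts $i=\min I$. So $E$ is uniformly contracted, and by symmetry $G$ is uniformly expanded.

If some $F_l$ is uniformly contracted, then by domination so are the bundles before it, and we absorb them all into $E$. Likewise we absorb the uniformly expanded lines into $G$. The remaining lines are not hyperbolic. Finally, under the last hypothesis of the theorem $I$ has a single element, so $E\oplus G$ is a hyperbolic splitting. \qed

\end{document}
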